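\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{rmrk}[thrm]{Remark}
\newtheorem{conv}[thrm]{Convention}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\G}{\boldsymbol{G}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
A short proof is given of the theorem of Ivanov, Minchev and Vassilev which
lists all solutions of the quaternionic contact Yamabe equation on $S^7$. It
rests on the Bochner formula of the quaternionic Heisenberg group and on one
linear identity. The torsion, the Bianchi identities and the classification of
qc-Einstein structures are not used. The extremals and the sharp constant of the
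$L^2$ Folland--Stein inequality follow.
\end{abstract}

\title[The quaternionic contact Yamabe problem on the seven dimensional sphere]
{A short solution of the quaternionic contact Yamabe problem on the seven
dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

The boundary $S^7\subset\HH^2$ of the quaternionic hyperbolic plane is the model
of Biquard's quaternionic contact (qc) geometry in dimension seven \cite{Biq,D}.
Its horizontal distribution is the kernel of the $\im\HH$-valued 3-Sasakian form
\[
\tilde\eta=dz_1\,\bar z_1+dz_2\,\bar z_2 .
\]
A qc form $\eta$ determines a horizontal metric, a volume form $dv$, a
sub-Laplacian $\triangle$ and a qc-scalar curvature $\Scal$. None of these
changes if $\eta$ is rotated by a smooth $SO(3)$-valued function, and we write
$\eta\simeq\eta'$ for forms related by such a rotation. For $\tilde\eta$ the
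metric is the round one, the total volume is $\pi^4/3$, and $\Scal=48$. A
\emph{conformal qc automorphism} is a diffeomorphism $\Gamma$ such that
$\Gamma^*\tilde\eta$ is, up to a rotation, a positive function times
$\tilde\eta$.

If $\bar\eta=\phi^{1/2}\eta$ with $\phi>0$, the two scalar curvatures are
related by the Yamabe equation \cite{Biq,IMV2}
\begin{equation}\label{e:Yamabe}
6\,\triangle\phi-\Scal\,\phi=-\overline{\Scal}\,\phi^{3/2}.
\end{equation}
On the sphere, with $\overline{\Scal}$ constant, this is the Euler--Lagrange
equation for the Yamabe constant
\[
\lambda(S^7)=\inf_{0<\phi\in C^\infty(S^7)}\frac{\Upsilon(\phi)}{\|\phi\|_{5/2}^2},
\qquad
\Upsilon(\phi)=\int_{S^7}\bigl(6|\nabla\phi|^2+48\phi^2\bigr)\,dv .
\]
Our aim is a short proof of the following theorem of Ivanov, Minchev and
Vassilev \cite[Theorem~1.1]{IMV1}. For the numerical constants see
Remark~\ref{r:constants}.

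\begin{thrm}\label{t:Yamabe}
Let $\eta=\phi^{1/2}\tilde\eta$, where $\phi$ is smooth and positive on $S^7$.
If the qc-scalar curvature of $\eta$ is constant, then
$\eta\simeq c\,\Gamma^*\tilde\eta$ for a constant $c>0$ and a conformal qc
automorphism $\Gamma$. Exactly these forms attain the Yamabe constant, and
$\lambda(S^7)=48\,(\pi^4/3)^{1/5}$.
\end{thrm}

The theorem also gives the sharp Sobolev inequality on the quaternionic
Heisenberg group $\G=\HH\times\im\HH$, whose product and dilations are
\[
(q',\omega')\circ(q,\omega)=(q'+q,\ \omega'+\omega+2\im q'\bar q),
\qquad \delta_r(q,\omega)=(rq,r^2\omega).
\]
Let $dH$ be the Lebesgue measure, $\nabla$ the horizontal gradient defined in
Section~\ref{s:group}, and $\mathcal D^{1,2}$ the completion of $C_o^\infty(\G)$
in the norm $\|\nabla u\|_2$. We quote the following existence and regularity
result.

\begin{thrm}[Folland--Stein, Garofalo--Vassilev, Vassilev]\label{t:exist}
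There is a least constant $S_2$ such that
$\|u\|_{5/2}\le S_2\|\nabla u\|_2$ for all $u\in\mathcal D^{1,2}$. Non-negative
extremals, that is, non-zero functions $u\ge0$ giving equality, exist. Each of
them is smooth and positive on $\G$.
\end{thrm}

The inequality is from \cite{FS,F}, the existence from \cite{Va}, and the
boundedness of the extremals from \cite{GV1,Va}. Positivity and smoothness then
come from the strong maximum principle \cite{Bo} and subelliptic regularity
\cite{F}. These facts have counterparts on general Carnot groups and do not
identify the extremals. They are not needed for the first claim of
Theorem~\ref{t:Yamabe}. The next result is \cite[Theorem~1.3]{IMV1}.

\begin{thrm}\label{t:FS}
We have $S_2=\bigl(3/(2^{18}\pi^4)\bigr)^{1/10}$. The non-negative extremals are
the positive multiples of the left translates and dilates of
$\bigl[(1+|q|^2)^2+|\omega|^2\bigr]^{-2}$.
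\end{thrm}

Theorem~\ref{t:FS} was first obtained under a symmetry assumption in \cite{GV2}.
The proof of Theorem~\ref{t:Yamabe} in \cite{IMV1} follows the scheme of Obata
\cite{Ob} and Jerison--Lee \cite{JL}. The Bianchi identities and the
transformation laws of the Biquard connection lead to a divergence formula whose
sign is decided by a $6\times6$ matrix. This shows that $\eta$ is qc-Einstein,
and the classification of such forms in \cite{IMV2} completes the argument. The
method was extended to all dimensions in \cite{IMV4}. Recently Li and Shi
\cite{LS} derived a divergence formula on the group itself, from the divergences
of the components of the Hessian, and classified entire solutions in all
dimensions with no condition at infinity. Lin \cite{Lin} treated the octonionic
group by combining three tensor divergences with an inequality for an auxiliary
3-tensor, and concluded by the method of \cite{IMV2}. The second variation
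argument of Frank and Lieb \cite{FL}, applied to qc spheres in \cite{IMV3},
needs no divergence formula but reaches only the minimizers.

We keep the idea of integrating a divergence formula, but we never differentiate
the trace-free Hessian. Write a solution on $\G$ as $u=h^{-2}$. From the first
derivatives of $h$ we build one quaternion-valued function $g$, and we show that
$P=|g|^2/h$ is constant. By Bochner's formula $P$ is a subsolution of a weighted
sub-Laplacian, except for a single term (Lemma~\ref{l:P}). That term is removed
by a \emph{linear} identity, which holds for every function and which we apply
to $1/h$ (Lemma~\ref{l:B}). The sign is then seen by completing one square. The
case of equality gives first order equations for $g$ which can be integrated in
a few lines, so no classification theorem has to be quoted.

Several ingredients have earlier sources. The function $g$ is the quaternionic
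version of the complex function in the Jerison--Lee identity \cite{JL}, see also
\cite{MO}, and its real part is the flat version of the function $f$ of
\cite{IMV1}. For Riemannian and CR relatives of $P$ see \cite{W,CLMR}. The
vectors $B_1,B_2,B_3$ below correspond to Lin's $B_\nu$, and the cut-off
argument is the usual one, as in \cite{MO,CLMR}. The third order operator in the
linear identity \eqref{e:linear} is the flat case of the $P$-form of Ivanov,
Petkov and Vassilev \cite{IPV}. The identity itself takes over the role of
\cite[Lemma~4.1]{IMV1}, which is proved there from the two Bianchi identities.
Our contribution is the derivation of the divergence formula in the two steps
just described, together with the direct integration of its equality case.

\begin{rmrk}\label{r:constants}
The values $48(4\pi)^{1/5}$ and $2\sqrt3\,\pi^{-3/5}$ printed in \cite{IMV1} for
$\lambda(S^7)$ and $S_2$ have to be corrected as above. Indeed, once
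$\tilde\eta$ is a minimizer, $\lambda(S^7)$ must equal
$48\,\mathrm{Vol}(S^7)^{1/5}$. This agrees with the Yamabe constant in
\cite{IMV3}, where the volume form is twice ours. Also, the expression
$2^{25}\pi^{7/2}\Gamma(7/2)/\Gamma(7)$ found for $S_2^{-10}$ at the end of
\cite{IMV1} equals $2^{18}\pi^4/3$, in agreement with Theorem~\ref{t:FS}.
\end{rmrk}

\textbf{Organization of the paper.} Section~\ref{s:group} contains the
commutation formulas on $\G$, and Section~\ref{s:conf} the passage between $\G$
and the sphere. The divergence formula is proved in Section~\ref{s:div} and
integrated in Section~\ref{s:proofs}.

\begin{conv}\leavevmode
\begin{itemize}
\item $e_0=1,e_1,e_2,e_3$ is the standard basis of $\HH$. The indices $a,b$ run
over $0,1,2,3$, and $s$ runs over $1,2,3$.
\item Juxtaposition is the quaternion product, and $\la x,z\ra=\re(x\bar z)$.
Thus $\la\alpha x,z\ra=\la x,\bar\alpha z\ra=\la\alpha,z\bar x\ra$.
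\item Integrals over $\G$ are taken with respect to $dH$.
\end{itemize}
\end{conv}

\section{The quaternionic Heisenberg group}\label{s:group}

The standard qc form of $\G$ is
$\tilde\Theta=\frac12(d\omega-q\,d\bar q+dq\,\bar q)$. It is left-invariant,
satisfies $\delta_r^*\tilde\Theta=r^2\tilde\Theta$, and has $\Scal=0$ and
$dv=\frac18dH$. Consider the left-invariant fields
\[
T_s=-2\frac{\partial}{\partial\omega_s},\qquad
X_a=\frac{\partial}{\partial q_a}+\sum_s\la e_sq,e_a\ra T_s .
\]
The $X_a$ form an orthonormal horizontal frame and preserve $dH$. The $T_s$ are
central, and
\begin{equation}\label{e:comm}
[X_a,X_b]=2\sum_s\la e_se_a,e_b\ra T_s .
\end{equation}
In particular, a function annihilated by all $X_a$ is constant. For $q$ and
$w=|q|^2-\omega$ we have
\begin{equation}\label{e:w}
X_aq=e_a,\qquad X_aw=2e_a\bar q,\qquad T_sq=0,\qquad T_sw=2e_s .
\end{equation}

We regard horizontal vector fields as $\HH$-valued functions. For a real
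function $\psi$ and an $\HH$-valued function $V=\sum_aV_ae_a$ we put
\[
\nabla\psi=\sum_a(X_a\psi)e_a,\qquad
\nabla^*V=\sum_aX_aV_a,\qquad
DV=\sum_ae_a\nabla V_a .
\]
Thus $\nabla^*$ is the horizontal divergence, $\triangle=\sum_aX_a^2$, and
$D(\psi V)=\psi DV+V\nabla\psi$. Let $T=\sum_se_sT_s$, and let $E_\psi$ be the
trace-free symmetric part of the matrix $(X_aX_b\psi)$.

\begin{lemma}\label{l:flat}
Every smooth real function $\psi$ on $\G$ satisfies
\begin{gather}
X_a\nabla\psi=\bigl(\tfrac14\triangle\psi+T\psi\bigr)e_a+E_\psi(e_a),
\label{e:hess}\\
\tfrac12\triangle|\nabla\psi|^2=\tfrac14(\triangle\psi)^2+4|T\psi|^2+|E_\psi|^2
+\la\nabla\psi,D(\triangle\psi+4T\psi)\ra,\label{e:Bochner}\\
\nabla^*\bigl(e_sD(\triangle\psi-4T\psi)\bigr)=0,\qquad s=1,2,3.\label{e:linear}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{e:comm} the skew part of $X_aX_b\psi$ is $\la(T\psi)e_a,e_b\ra$. So
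\eqref{e:hess} is the orthogonal splitting of this matrix into its scalar, skew
and trace-free symmetric parts. Their squared norms are the first three terms on
the right of \eqref{e:Bochner}. The fourth term is
$\la\nabla\psi,\triangle\nabla\psi\ra$, because
$[\triangle,X_b]=4\sum_{a,s}\la e_se_a,e_b\ra X_aT_s$. This proves
\eqref{e:Bochner}.

Left multiplication by a constant $\alpha\in\HH$ is a scalar plus a skew map, so
it is orthogonal to $E_\psi$. Hence \eqref{e:hess} gives
$\nabla^*(\alpha\nabla\psi)=\re\bigl(\alpha(\triangle+4T)\psi\bigr)$. Apply this
to the $a$-th component of $(\triangle-4T)\psi$ with $\alpha=e_se_a$, and sum
over $a$. Since $\triangle,T_1,T_2,T_3$ commute, the left side of
\eqref{e:linear} is the real part of
\[
e_s(\triangle-4T)(\triangle+4T)\psi
=e_s\bigl(\triangle^2+16(T_1^2+T_2^2+T_3^2)\bigr)\psi ,
\]
which is purely imaginary.
\end{proof}

We fix $\chi\in C_o^\infty(\G)$ with $0\le\chi\le1$ and $\chi=1$ near the
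origin, and set $\chi_R=\chi\circ\delta_{1/R}$. Then $|\nabla\chi_R|\le C/R$.

\section{Conformal transformations}\label{s:conf}

The inverse Cayley transform is the diffeomorphism
\[
\kappa:\G\to S^7\setminus\{(0,-1)\},\qquad
\kappa=\beta\,(2q,\,1-w)=(2\beta q,\,2\beta-1),\qquad \beta=(1+w)^{-1}.
\]
It is well known that $\kappa^*\tilde\eta=4\beta\,\tilde\Theta\,\bar\beta$; see
\cite[Section~2]{IMV3}, where the form on the sphere is twice ours. Therefore
\begin{equation}\label{e:Cayley}
\kappa^*\tilde\eta\simeq h_0^{-1}\tilde\Theta,\qquad
h_0=\tfrac14|1+w|^2=\tfrac14\bigl[(1+|q|^2)^2+|\omega|^2\bigr].
\end{equation}
By \eqref{e:Yamabe}, a form $h^{-1}\tilde\Theta$ has qc-scalar curvature $48$
exactly when $\triangle h^{-2}=-8h^{-3}$, that is,
\begin{equation}\label{e:h}
\triangle h=4+3h^{-1}|\nabla h|^2 .
\end{equation}

If $\gamma$ is a composition of left translations and dilations, then
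$\kappa\gamma\kappa^{-1}$ extends to a conformal qc automorphism of $S^7$.
Indeed, translations and dilations act on $(q,w,1)$ by the left $\HH$-linear
substitutions $(q+q',\,w+2q\bar q'+w',\,1)$ and $(rq,\,r^2w,\,1)$, and
$\kappa=[2q:1-w:1+w]$ in homogeneous coordinates. So $\kappa\gamma\kappa^{-1}$
is the restriction of a projective transformation preserving $S^7$, which is
conformal at the pole $(0,-1)$ by continuity.

\begin{lemma}\label{l:Cayley}
Let $\phi\in C^\infty(S^7)$ and $\varphi=\phi\circ\kappa$.

a) The derivatives of $\varphi$ and of $\log h_0$ along $X_a$ and $T_s$ are
bounded on $\G$. Moreover, $h_0\ge\frac14$ and $h_0^{-3}\in L^1(\G)$.

b) The function $u=h_0^{-2}\varphi$ belongs to $\mathcal D^{1,2}$, and
\begin{equation}\label{e:energy}
\Upsilon(\phi)=\frac68\int_{\G}|\nabla u|^2,\qquad
\int_{S^7}|\phi|^{5/2}dv=\frac18\int_{\G}|u|^{5/2}.
\end{equation}
\end{lemma}

\begin{proof}
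a) Let $Y$ be one of the fields $X_a,T_s$. Since $Y\beta=-\beta(Yw)\beta$ and
$|\beta|\le(1+|q|^2)^{-1}$, \eqref{e:w} gives $|Y\beta|\le C|\beta|$. Hence
$Y\kappa$ and $Y\log h_0$ are bounded. Integrating first in $\omega$, we find
$\int h_0^{-3}=C\int_{\HH}(1+|q|^2)^{-3}dq<\infty$.

b) Put $U=h_0^{-2}$. By a), $|u|+|\nabla u|\le CU\in L^2$, so $\chi_Ru\to u$ in
$\mathcal D^{1,2}$. The same bounds justify the integration by parts
\[
\int|\nabla u|^2=\int\bigl(U^2|\nabla\varphi|^2-\varphi^2U\triangle U\bigr)
=\int\bigl(h_0|\nabla\varphi|^2+8\varphi^2\bigr)h_0^{-5}.
\]
By \eqref{e:Cayley}, $\kappa$ pulls $|\nabla\phi|^2$ back to
$h_0|\nabla\varphi|^2$ and $dv$ back to $\frac18h_0^{-5}dH$. This gives
\eqref{e:energy}.
\end{proof}

\section{Divergence formulas}\label{s:div}

Let $h$ be a smooth positive solution of \eqref{e:h}. Write $E=E_h$ and
\begin{gather*}
\mu=\frac{|\nabla h|^2}{h},\qquad f=1+\frac\mu4,\qquad t=Th,\\
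g=f+t,\qquad P=\frac{|g|^2}{h},\qquad y=\frac{\bar g\,\nabla h}{2h}.
\end{gather*}
The components of $g$ are $g_0=f$ and $g_s=T_sh$. Equation \eqref{e:h} and the
definition of $y$ give
\begin{gather}
\triangle h=4f+2\mu=12f-8,\label{e:h2}\\
2gy=P\nabla h,\qquad |y|^2=\tfrac14P\mu,\qquad
\la y,\nabla h\ra=\tfrac12f\mu .\label{e:y}
\end{gather}
For $h=h_0$ one finds $g=1+w$, $P=4$, $y=2q$ and $\nabla g_a=e_ay$. Accordingly,
for a general solution we define $\HH$-valued functions $B_a$ and $B$ by
\begin{equation}\label{e:B}
\nabla g_a=e_a(y+B_a),\qquad B=B_0+B_1+B_2+B_3 .
\end{equation}
Since $D\bar g=\sum_a\bar e_a\nabla g_a$ and
$h\nabla P=2\sum_ag_a\nabla g_a-P\nabla h$, we have
\begin{equation}\label{e:first}
D\bar g=4y+B,\qquad h\nabla P=2\sum_ag_ae_aB_a .
\end{equation}

\begin{lemma}\label{l:P}
We have
\[
h^6\,\nabla^*(h^{-4}\nabla P)=f|E|^2+2h\sum_a|B_a|^2-2\la B,g\nabla h\ra .
\]
\end{lemma}

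\begin{proof}
Let $L\psi=h\triangle\psi-6\la\nabla h,\nabla\psi\ra+3\mu\psi$, which is $h$
times the linearization of \eqref{e:h}. The $T_s$ are central, so $Lg_s=0$. To
find $Lf$, apply \eqref{e:Bochner} to $h$. Since $|\nabla h|^2=4h(f-1)$ and
$\triangle h+4t=16f-4\bar g-8$, it reads
\begin{multline*}
2h\triangle f+4\la\nabla h,\nabla f\ra+\tfrac12\mu\triangle h\\
=\tfrac14(\triangle h)^2+4|t|^2+|E|^2+\la\nabla h,\,16\nabla f-16y-4B\ra .
\end{multline*}
Here $\frac14(\triangle h)^2-\frac12\mu\triangle h=4f^2+2f\mu$ by \eqref{e:h2},
and $16\la\nabla h,y\ra=8f\mu$. Thus
\begin{equation}\label{e:Lf}
2Lf=4|g|^2+|E|^2-4\la B,\nabla h\ra .
\end{equation}
The product rule, applied to
$h^{-4}\nabla P=2h^{-5}\sum_ag_a\nabla g_a-h^{-6}|g|^2\nabla h$, gives
\begin{equation}\label{e:product}
h^6\,\nabla^*(h^{-4}\nabla P)
=2\sum_ag_aLg_a+2h\sum_a|\nabla g_a|^2-|g|^2\triangle h .
\end{equation}
The first term on the right is $2fLf$. By \eqref{e:B} and \eqref{e:y} the second
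is
\[
2h\sum_a|y+B_a|^2=2\mu|g|^2+2\la B,\bar g\nabla h\ra+2h\sum_a|B_a|^2 .
\]
Insert this and \eqref{e:Lf} in \eqref{e:product}. The coefficient of $|g|^2$ is
$4f+2\mu-\triangle h=0$, and the terms linear in $B$ add up to
$\la B,(2\bar g-4f)\nabla h\ra=-2\la B,g\nabla h\ra$.
\end{proof}

Only the last term in Lemma~\ref{l:P} has no sign. The linear identity
\eqref{e:linear} produces the same term.

\begin{lemma}\label{l:B}
We have
\[
h^6\,\nabla^*(h^{-5}\,tB)=h\la B-B_0,B\ra+\tfrac32\la B,g\nabla h\ra .
\]
\end{lemma}

\begin{proof}
Take $\psi=1/h$. Then $\triangle\psi=-h^{-2}(\triangle h-2\mu)=-4h^{-2}f$ and
$T\psi=-h^{-2}t$, so
\[
D(\triangle\psi-4T\psi)=-4D(h^{-2}\bar g)=-4h^{-2}(D\bar g-4y)=-4h^{-2}B .
\]
By \eqref{e:linear} the three fields $h^{-2}e_sB$ are divergence free. As
$h^{-5}tB=\sum_s(h^{-3}g_s)\,h^{-2}e_sB$, it follows that
\begin{align*}
h^6\,\nabla^*(h^{-5}\,tB)&=\sum_s\la h\nabla g_s-3g_s\nabla h,\ e_sB\ra\\
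&=h\la B-B_0,B\ra+3\la hy+t\nabla h,\ B\ra .
\end{align*}
Finally, $hy+t\nabla h=\frac12(\bar g+2t)\nabla h=\frac12g\nabla h$.
\end{proof}

\begin{thrm}\label{t:div}
For every smooth positive solution $h$ of \eqref{e:h}, the horizontal field
$W=h^{-4}\nabla P+\frac43h^{-5}\,tB$ satisfies
\[
h^5\,\nabla^*W=\frac fh|E|^2+\frac53|B_0|^2+2\sum_s|B_s|^2
+\frac43\Bigl|B-\frac12B_0\Bigr|^2 .
\]
\end{thrm}

\begin{proof}
Add $\frac43$ times the formula of Lemma~\ref{l:B} to that of Lemma~\ref{l:P},
and use $\la B-B_0,B\ra=|B-\frac12B_0|^2-\frac14|B_0|^2$.
\end{proof}

\section{Proofs of the main theorems}\label{s:proofs}

We first integrate the divergence formula on the group.

\begin{prop}\label{p:group}
Let $h$ be a smooth positive solution of \eqref{e:h} on $\G$ with
$h^{-5}|g|^2\in L^1(\G)$. Then, after a left translation,
$h=r^{-2}\,h_0\circ\delta_r$ for some $r>0$.
\end{prop}

\begin{proof}
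Put $N=\sum_a|B_a|^2$. Theorem~\ref{t:div} gives $\nabla^*W\ge h^{-5}N$, and
\eqref{e:first} gives $|W|\le Ch^{-5}|g|N^{1/2}$. Hence
\[
\int\chi_R^2h^{-5}N\le-2\int\chi_R\la\nabla\chi_R,W\ra
\le\frac CR\Bigl(\int\chi_R^2h^{-5}N\Bigr)^{1/2}\Bigl(\int h^{-5}|g|^2\Bigr)^{1/2}.
\]
Letting $R\to\infty$ we see that all $B_a$ vanish. Then $W=0$, so $E=0$ by
Theorem~\ref{t:div}. By \eqref{e:first} the function $P$ is constant. Since
$|g|\ge f\ge1$, we can write $P=4r^2$ with $r>0$.

The equations $\nabla g_a=e_ay$ say that $X_bg=e_b\bar y$. Since $E=0$,
\eqref{e:hess} and \eqref{e:h2} say that $X_b\nabla h=(g+\frac12\mu)e_b$.
Applying $X_b$ to $2gy=P\nabla h$ we obtain
\[
2|y|^2e_b+2g\,X_by=P\bigl(g+\tfrac12\mu\bigr)e_b .
\]
As $2|y|^2=\frac12P\mu$ and $g\ne0$, this is $X_by=2r^2e_b$. So $y-2r^2q$ is
constant. All our operators are left-invariant, and after a left translation we
may assume $y=2r^2q$.

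Now $X_bg=2r^2e_b\bar q=r^2X_bw$ by \eqref{e:w}, so $g-r^2w$ is a constant
quaternion. Its real part is $1$, because at the origin $y=0$, hence
$\nabla h=0$ and $f=1$. A translation in $\omega$ removes its imaginary part.
Thus $g=1+r^2w$ and
\[
h=\frac{|g|^2}{P}=\frac{|1+r^2w|^2}{4r^2}=r^{-2}\,h_0\circ\delta_r .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem 1.1}

Let $\eta=\phi^{1/2}\tilde\eta$ have constant qc-scalar curvature. Equation
\eqref{e:Yamabe} at a maximum point of $\phi$ shows that the constant is
positive. After multiplying $\eta$ by a positive number we may assume that it is
$48$. By \eqref{e:Cayley},
\[
\kappa^*\eta\simeq h^{-1}\tilde\Theta,\qquad h=h_0\,(\phi^{-1/2}\circ\kappa),
\]
so $h$ solves \eqref{e:h}. Lemma~\ref{l:Cayley}\,a) gives
$1+|\nabla h|+|Th|\le Ch$. Hence $|g|\le Ch$, and $h^{-5}|g|^2\le Ch_0^{-3}$ is
integrable. By Proposition~\ref{p:group},
$h^{-1}\tilde\Theta=\gamma^*(h_0^{-1}\tilde\Theta)$, where $\gamma$ is a left
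translation followed by a dilation. Let $\Gamma$ be the conformal qc
automorphism which extends $\kappa\gamma\kappa^{-1}$. Then
$\eta\simeq\Gamma^*\tilde\eta$ away from the pole, and by continuity on all of
$S^7$. This proves the first claim.

We turn to the minimizers. Let $\mathcal S$ be the completion of $C^\infty(S^7)$
in the norm $\Upsilon^{1/2}$. The image of the map $\phi\mapsto u$ of
Lemma~\ref{l:Cayley}\,b) contains $C_o^\infty(\G)$. By \eqref{e:energy} this map
extends to an isomorphism of $\mathcal S$ onto $\mathcal D^{1,2}$, and
\begin{equation}\label{e:quotients}
\frac{\Upsilon(\phi)}{\|\phi\|_{5/2}^2}
=6\cdot8^{-1/5}\,\frac{\|\nabla u\|_2^2}{\|u\|_{5/2}^2}.
\end{equation}
By Theorem~\ref{t:exist} the left side has non-negative minimizers in
$\mathcal S$, and each of them is smooth and positive away from the pole. The
antipodal map preserves $\tilde\eta$, so it sends minimizers to minimizers. They
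are therefore smooth and positive at the pole as well, and the minimum is
$\lambda(S^7)$.

If $\phi$ is such a minimizer, its Euler--Lagrange equation says that
$\phi^{1/2}\tilde\eta$ has constant qc-scalar curvature. Thus
$\phi^{1/2}\tilde\eta\simeq c\,\Gamma^*\tilde\eta$ by the first claim.
Conversely, consider any form of this kind. The quotient does not depend on $c$,
so let $c=1$. The form then has qc-scalar curvature $48$ and volume
$\int\phi^{5/2}dv=\pi^4/3$. Multiplying \eqref{e:Yamabe} by $\phi$ and
integrating gives $\Upsilon(\phi)=48\int\phi^{5/2}dv$. So all these forms have
the same quotient $48(\pi^4/3)^{1/5}$, which is therefore $\lambda(S^7)$. \qed

\subsection{Proof of Theorem 1.3}

By \eqref{e:quotients},
\[
S_2^{-2}=\tfrac16\,8^{1/5}\lambda(S^7)=\bigl(2^{18}\pi^4/3\bigr)^{1/5}.
\]
We have just seen that a non-negative extremal has the form
$u=h_0^{-2}(\phi\circ\kappa)$, where $\phi$ is a smooth positive minimizer.
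After multiplication by a constant, $u=h^{-2}$ with $h$ as in the first part of
the preceding proof. By Proposition~\ref{p:group}, $u$ is a positive multiple of
a left translate of a dilate of $h_0^{-2}$. Conversely, $h_0^{-2}$ corresponds
to the minimizer $\phi=1$, and the right side of \eqref{e:quotients} is
unchanged by constant factors, left translations and dilations. \qed

\begin{thebibliography}{CLMR}

\bibitem[Biq]{Biq} Biquard, O., \emph{M\'etriques d'Einstein asymptotiquement
sym\'etriques}, Ast\'erisque \textbf{265} (2000).

\bibitem[Bo]{Bo} Bony, J.-M., \emph{Principe du maximum, in\'egalit\'e de
Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques
d\'eg\'en\'er\'es}, Ann. Inst. Fourier (Grenoble) \textbf{19} (1969), 277--304.

\bibitem[CLMR]{CLMR} Catino, G., Li, Y.Y., Monticelli, D.D., \& Roncoroni, A.,
\emph{A Liouville theorem in the Heisenberg group}, arXiv:2310.10469.

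\bibitem[D]{D} Duchemin, D., \emph{Quaternionic contact structures in dimension
7}, Ann. Inst. Fourier (Grenoble) \textbf{56} (2006), 851--885.

\bibitem[F]{F} Folland, G.B., \emph{Subelliptic estimates and function spaces on
nilpotent Lie groups}, Ark. Mat. \textbf{13} (1975), 161--207.

\bibitem[FS]{FS} Folland, G.B., \& Stein, E.M., \emph{Estimates for the
$\bar\partial_b$ complex and analysis on the Heisenberg group}, Comm. Pure Appl.
Math. \textbf{27} (1974), 429--522.

\bibitem[FL]{FL} Frank, R.L., \& Lieb, E.H., \emph{Sharp constants in several
inequalities on the Heisenberg group}, Ann. of Math. (2) \textbf{176} (2012),
349--381.

\bibitem[GV1]{GV1} Garofalo, N., \& Vassilev, D., \emph{Regularity near the
characteristic set in the non-linear Dirichlet problem and conformal geometry of
sub-Laplacians on Carnot groups}, Math. Ann. \textbf{318} (2000), 453--516.

\bibitem[GV2]{GV2} \bysame, \emph{Symmetry properties of positive entire
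solutions of Yamabe type equations on groups of Heisenberg type}, Duke Math. J.
\textbf{106} (2001), no.~3.

\bibitem[IMV1]{IMV1} Ivanov, S., Minchev, I., \& Vassilev, D., \emph{Extremals
for the Sobolev inequality on the seven dimensional quaternionic Heisenberg
group and the quaternionic contact Yamabe problem}, J. Eur. Math. Soc.
\textbf{12} (2010), 1041--1067; arXiv:math/0703044.

\bibitem[IMV2]{IMV2} \bysame, \emph{Quaternionic contact Einstein structures and
the quaternionic contact Yamabe problem}, Mem. Amer. Math. Soc. \textbf{231}
(2014); arXiv:math/0611658.

\bibitem[IMV3]{IMV3} \bysame, \emph{The optimal constant in the $L^2$
Folland--Stein inequality on the quaternionic Heisenberg group}, Ann. Sc. Norm.
Super. Pisa Cl. Sci. (5) \textbf{11} (2012), 635--652; arXiv:1009.2978.

\bibitem[IMV4]{IMV4} \bysame, \emph{Solution of the qc Yamabe equation on a
3-Sasakian manifold and the quaternionic Heisenberg group}, Anal. PDE
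\textbf{16} (2023); arXiv:1504.03142.

\bibitem[IPV]{IPV} Ivanov, S., Petkov, A., \& Vassilev, D., \emph{The sharp
lower bound of the first eigenvalue of the sub-Laplacian on a quaternionic
contact manifold in dimension seven}, arXiv:1210.6932.

\bibitem[JL]{JL} Jerison, D., \& Lee, J.M., \emph{Extremals for the Sobolev
inequality on the Heisenberg group and the CR Yamabe problem}, J. Amer. Math.
Soc. \textbf{1} (1988), 1--13.

\bibitem[LS]{LS} Li, J., \& Shi, B., \emph{Positive entire solutions of Yamabe
equations on the quaternionic Heisenberg group}, arXiv:2612.19819.

\bibitem[Lin]{Lin} Lin, D., \emph{Classification of finite energy positive
solutions to Yamabe-type equation on the fifteen dimensional octonionic
Heisenberg group}, arXiv:2609.17072.

\bibitem[MO]{MO} Ma, X.-N., \& Ou, Q., \emph{A Liouville theorem for a class
semilinear elliptic equations on the Heisenberg group}, Adv. Math. \textbf{413}
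(2023); arXiv:2011.07749.

\bibitem[Ob]{Ob} Obata, M., \emph{The conjectures on conformal transformations
of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem[Va]{Va} Vassilev, D., \emph{Existence of solutions and regularity near
the characteristic boundary for sub-Laplacian equations on Carnot groups},
Pacific J. Math. \textbf{227} (2006), 361--397.

\bibitem[W]{W} Wang, X., \emph{Uniqueness results on a geometric PDE in
Riemannian and CR geometry revisited}, arXiv:2106.07126.

\end{thebibliography}
\end{document}
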